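# A Product Inequality for Determinantal Probability Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinantal probability measures increase stochastically with their kernels. We show that the gain is multiplicative: the probability of a decreasing event under $Q_1+Q_2$ is at most the product of its probabilities under $Q_1$ and $Q_2$. The proof extends stochastic domination to multivectors that are not simple. This extension also places the Laughlin process inside the Ginibre process. We then study fractional decompositions of a kernel and prove, among other cases, a Loomis–Whitney inequality.

## 1. Introduction

Let $E$ be finite or countable, and let $Q$ be a **positive contraction** on the complex space $\ell^2(E)$, that is, $0\le Q\le I$. The **determinantal probability measure** $\mathbf P^Q$ is the law of the random set $\mathfrak S\subseteq E$ that satisfies
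$$\mathbf P^Q[A\subseteq \mathfrak S]=\det (Q{\restriction}A)\qquad(A\subseteq E\text{ finite}),$$
where $Q{\restriction}A$ is the principal submatrix indexed by $A$. If $Q$ is the orthogonal projection $P_H$ onto a subspace $H$, we write $\mathbf P^H$.

A function $f$ on $2^E$ is **decreasing** if $A\subseteq B$ implies $f(A)\ge f(B)$. An event is decreasing if its indicator is. We write $\mu\preccurlyeq\nu$ if $\nu(\mathcal D)\le\mu(\mathcal D)$ for every decreasing event $\mathcal D$.

Lyons (2003, Theorem 8.1) proved that $\mathbf P^Q$ is negatively associated and tail trivial, and that
$$Q\le Q'\quad\Longrightarrow\quad \mathbf P^{Q'}(\mathcal D)\le \mathbf P^{Q}(\mathcal D)\ \text{ for all decreasing }\mathcal D, \tag{1.1}$$
provided $Q$ and $Q'$ commute. Borcea, Brändén, and Liggett (2009) removed the commutativity hypothesis, and Lyons (2014, Theorem 2.9) gave a second proof by dilation. Kassel and Lévy (2019) carried (1.1) over to random subspaces. Møller and O'Reilly (2021) described the difference between a process and its Palm version under a monotone coupling.

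We ask how much smaller the left side of (1.1) is than the right. Known results give an answer in two special cases.

**Example 1.1.** For the event that $\mathfrak S$ misses a finite set $A$, Fischer's determinant inequality gives
$$\det\big((I-Q_1-Q_2){\restriction}A\big)\le\det\big((I-Q_1){\restriction}A\big)\,\det\big((I-Q_2){\restriction}A\big).$$

**Example 1.2.** Color the points of a sample of $\mathbf P^Q$ independently, red with probability $t$ and blue otherwise. The colored set is determinantal on two copies of $E$. Negative association gives $\mathbf P^Q(\mathcal D)\le \mathbf P^{tQ}(\mathcal D)\,\mathbf P^{(1-t)Q}(\mathcal D)$ for all decreasing $\mathcal D$.

Our main result restricts neither the event nor the decomposition.

**Theorem 1.3.** *Let $E$ be finite or countable, and let $Q,Q_1,\dots,Q_k$ be positive contractions with $Q_1+\dots+Q_k\le Q$. For all nonnegative decreasing Borel functions $f_1,\dots,f_k$ on $2^E$,*
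$$\mathbf E^Q\Big[\prod_{i=1}^k f_i\Big]\le\prod_{i=1}^k\mathbf E^{Q_i}[f_i]. \tag{1.2}$$
*In particular, if $0\le Q\le Q'\le I$ and $\mathcal D$ is decreasing, then*
$$\mathbf P^{Q'}(\mathcal D)\le \mathbf P^{Q}(\mathcal D)\;\mathbf P^{Q'-Q}(\mathcal D). \tag{1.3}$$

The kernels need not commute, and the functions may all depend on the same coordinates. Dropping the last factor of (1.3) recovers (1.1). The hypothesis on the kernels is optimal in the sense of Remark 5.2.

For an illustration, recall that the free and wired uniform spanning forests of a graph are $\mathbf P^{\diamondsuit^\perp}$ and $\mathbf P^{\bigstar}$, where $\diamondsuit$ is the cycle space and $\bigstar\subseteq\diamondsuit^\perp$ is the star space (Benjamini, Lyons, Peres, and Schramm, 2001). Hence
$$\mathsf{FSF}(\mathcal D)\le\mathsf{WSF}(\mathcal D)\,\mathbf P^{\diamondsuit^\perp\ominus\bigstar}(\mathcal D).$$

The main step, Theorem 3.2, compares $\mathbf P^H$ with measures that need not be determinantal. It has the following consequence. Let $m$ be a finite Borel measure on $\mathbb C$ with infinite support and all moments finite. Let $\Gamma_{n,\beta}$ be the set of $n$ random points whose joint density with respect to $m^n$ is proportional to $\prod_{i<j}|z_i-z_j|^\beta$.

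**Corollary 1.4.** *If $q$ is an odd positive integer and $N=q(n-1)+1$, then there is a coupling with $\Gamma_{n,2q}\subseteq\Gamma_{N,2}$ almost surely.*

For standard complex Gaussian $m$, these are the point process of Laughlin's (1983) state at filling $1/q$ and the Ginibre ensemble. In that case $N$ cannot be lowered, because the two intensities with respect to $m$ are polynomials in $|z|^2$ of degrees $q(n-1)$ and $N-1$.

One would like a version of (1.2) with fractional exponents, as in the Brascamp–Lieb inequality. We do not obtain it in full. We prove several cases, including the following analogue of the inequality of Loomis and Whitney (1949), and a general bound with an extra factor.

**Theorem 1.5.** *Let $E$ be finite. Let $Q=Q_1+\dots+Q_k$ be a positive contraction, where $k\ge2$ and each $Q_i\ge0$ has rank one. For every decreasing event $\mathcal D$,*
$$\mathbf P^Q(\mathcal D)^{k-1}\le\prod_{i=1}^k\mathbf P^{Q-Q_i}(\mathcal D).$$

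By comparison, (1.1) gives this only with exponent $k$ on the left.

Section 2 fixes notation, and Section 3 proves domination for multivectors. The product inequality is proved for projections in Section 4 and for contractions in Section 5. Section 6 treats fractional decompositions, and Section 7 states what we leave open.

## 2. Exterior Algebra

From now on, $E$ is finite unless we say otherwise. We regard $E$ as an orthonormal basis of $\ell^2(E)$ and fix an order on it. The exterior algebra $\mathrm{Ext}(E)$ of $\ell^2(E)$ has the orthonormal basis $\theta_A:=\bigwedge_{e\in A}e$, $A\subseteq E$. The wedge products formed from any other orthonormal basis of $\ell^2(E)$ are again an orthonormal basis. For a subspace $H$, we write $\mathrm{Ext}(H)$ for the subalgebra that it generates.

Each nonzero multivector $\psi$ defines a probability measure on $2^E$ by
$$\mathbf P^\psi[\mathfrak S=A]:=|(\psi,\theta_A)|^2/\|\psi\|^2 .$$
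A multivector is **simple** if it is a scalar or a wedge product of vectors. Let $\xi_H$ be the wedge product of an orthonormal basis of $H$. Every nonzero simple multivector is a multiple of some $\xi_H$. By Lyons (2003, Theorem 5.1),
$$\mathbf P^{\xi_H}=\mathbf P^H .$$
In particular, $|\mathfrak S|=\dim H$ almost surely under $\mathbf P^H$. We say that $\xi$ **divides** $\psi$ if $\psi=\xi\wedge\eta$ for some multivector $\eta$, which need not be simple.

We need two standard facts. The first is
$$\|\xi\wedge\eta\|\le\|\xi\|\,\|\eta\|\qquad\text{if }\xi\text{ is simple.} \tag{2.1}$$
Indeed, extend an orthonormal basis of $H$ to one of $\ell^2(E)$. Multiplication by $\xi_H$ kills some monomials in this basis and sends the others, up to sign, to distinct monomials.

The second is duality. Define $*\psi$ by requiring that, for every $\alpha$, the coefficient of $\theta_E$ in $\alpha\wedge*\psi$ be $(\alpha,\psi)$. Then $*$ is a conjugate-linear isometry and $*\theta_A=\pm\theta_{E\setminus A}$. Thus $\mathbf P^{*\psi}$ is the law of the complement of a sample of $\mathbf P^\psi$. A change of orthonormal basis alters $*$ only by a scalar of modulus one. Computing in a basis adapted to $H\oplus H^\perp$, we find that $*\xi_H$ is a multiple of $\xi_{H^\perp}$ and that
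$$\psi\in\mathrm{Ext}(H)\quad\Longrightarrow\quad\xi_{H^\perp}\text{ divides }{*\psi}. \tag{2.2}$$

## 3. Stochastic Domination for Multivectors

Given $e\in E$, each multivector can be written uniquely as
$$\psi=\psi_0+e\wedge\psi_1,\qquad \psi_0,\psi_1\in\mathrm{Ext}(E\setminus\{e\}).$$
Under $\mathbf P^\psi$, the law of $\mathfrak S\setminus\{e\}$ is $\mathbf P^{\psi_0}$ given $e\notin\mathfrak S$, and is $\mathbf P^{\psi_1}$ given $e\in\mathfrak S$. Divisibility survives both conditionings.

**Lemma 3.1.** *Suppose that a simple multivector $\xi$ divides $\psi\ne0$, and let $e\in E$.*

1. *We have $\mathbf P^\psi[e\in\mathfrak S]\ge\mathbf P^\xi[e\in\mathfrak S]$.*
2. *If $\xi_1\ne0$, then for $j=0,1$, the multivector $\xi_j$ is simple and divides $\psi_j$.*

*Proof.* Let $\xi$ be a multiple of $\xi_H$, and let $r:=\dim H$. Since $P_He\wedge\xi=0$, also $P_He\wedge\psi=0$. Hence (2.1) gives
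$$\|\psi_0\|=\|e\wedge\psi\|=\|P_{H^\perp}e\wedge\psi\|\le\|P_{H^\perp}e\|\,\|\psi\| .$$
As $\|P_{H^\perp}e\|^2=\mathbf P^H[e\notin\mathfrak S]$, this proves the first claim.

If $\xi_1\neq0$, then $H\not\subseteq e^\perp$. So $H$ has a basis consisting of one vector $e+w$ with $w\perp e$, together with $r-1$ vectors in $e^\perp$. It follows that $\xi=(e+w)\wedge\xi_1$ with $\xi_1$ simple, and that $\xi_0=w\wedge\xi_1$ is simple. Write $\psi=\xi\wedge(\eta_0+e\wedge\eta_1)$ and expand:
$$\psi_0=\xi_0\wedge\eta_0,\qquad
\psi_1=\xi_1\wedge\eta_0+(-1)^r\xi_0\wedge\eta_1=\xi_1\wedge(\eta_0-w\wedge\eta_1).\qquad\blacksquare$$

The lemma says nothing about the pair $(\xi_0,\psi_1)$, which a site-by-site coupling would have to handle. We avoid this pair by choosing $e$ according to the event under study. The choice is the one that Feder and Mihail (1992) used to prove negative association; see also Lyons (2003, Theorem 6.5).

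**Theorem 3.2.** *Let $H$ be a subspace of $\ell^2(E)$ and $\psi$ a nonzero multivector.*

1. *If $\xi_H$ divides $\psi$, then $\mathbf P^H\preccurlyeq\mathbf P^\psi$.*
2. *If $\psi\in\mathrm{Ext}(H)$, then $\mathbf P^\psi\preccurlyeq\mathbf P^H$.*

For simple $\psi$, this is Theorem 6.2 of Lyons (2003).

*Proof.* For the first part, we show by induction on $|E|$ that $\mathbf P^\psi(\mathcal D)\le\mathbf P^\xi(\mathcal D)$ whenever $\xi$ is simple, $\xi$ divides $\psi\ne 0$, and $\mathcal D$ is decreasing.

Suppose first that $\mathbf P^\xi$ is a point mass at a set $T$; this covers the case $E=\varnothing$. Then $\xi$ is a multiple of $\theta_T$, so $\mathbf P^\psi$ is carried by supersets of $T$. The claim follows.

Otherwise, the set $U:=\{e: 0<\mathbf P^\xi[e\in\mathfrak S]<1\}$ is nonempty. Since $|\mathfrak S|$ is constant under $\mathbf P^\xi$,
$$\sum_{e\in U}\operatorname{Cov}^\xi\big(\mathbf 1_{\mathcal D},\mathbf 1_{\{e\in\mathfrak S\}}\big)=\operatorname{Cov}^\xi\big(\mathbf 1_{\mathcal D},|\mathfrak S|\big)=0 .$$
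Choose $e\in U$ whose term is at most $0$. Then
$$b_1:=\mathbf P^\xi(\mathcal D\mid e\in\mathfrak S)\ \le\ b_0:=\mathbf P^\xi(\mathcal D\mid e\notin\mathfrak S).$$
Put $p:=\mathbf P^\xi[e\in\mathfrak S]$ and $p':=\mathbf P^\psi[e\in\mathfrak S]$. Lemma 3.1 gives $p'\ge p$.

The families
$$\mathcal D_0:=\{A\subseteq E\setminus\{e\}:A\in\mathcal D\},\qquad \mathcal D_1:=\{A\subseteq E\setminus\{e\}:A\cup\{e\}\in\mathcal D\}$$
are decreasing. Both $\xi_0$ and $\xi_1$ are nonzero because $e\in U$. By Lemma 3.1 and the induction hypothesis, $\mathbf P^{\psi_j}(\mathcal D_j)\le\mathbf P^{\xi_j}(\mathcal D_j)=b_j$ whenever $\psi_j\ne0$. Therefore
$$\mathbf P^\psi(\mathcal D)\le p'b_1+(1-p')b_0\le pb_1+(1-p)b_0=\mathbf P^\xi(\mathcal D),$$
which completes the induction.

For the second part, (2.2) and the first part give $\mathbf P^{H^\perp}\preccurlyeq\mathbf P^{*\psi}$. Passing to complements reverses the order and yields $\mathbf P^\psi\preccurlyeq\mathbf P^H$. $\blacksquare$

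*Proof of Corollary 1.4.* First replace $m$ by a measure with finite support $E$, where $|E|\ge N$. Let $H$ be spanned by the vectors $h_a(z):=z^a\sqrt{m(\{z\})}$, $0\le a<N$. By Vandermonde's formula, $\mathbf P^H$ is the law of $\Gamma_{N,2}$.

Since $q$ is odd, the polynomial $\prod_{i<j\le n}(z_i-z_j)^q$ is antisymmetric. Its degree in each variable is $N-1$. Hence it is a linear combination of determinants $\det[z_j^{a_i}]$ with $0\le a_1<\dots<a_n<N$. The same combination of the multivectors $h_{a_1}\wedge\dots\wedge h_{a_n}$ is an element $\psi\in\mathrm{Ext}(H)$, and $\mathbf P^\psi$ is the law of $\Gamma_{n,2q}$. Theorem 3.2 gives $\mathbf P^\psi\preccurlyeq\mathbf P^H$, which is equivalent to the existence of a monotone coupling (Strassen, 1965).

For the original $m$, choose Borel maps $\pi_l:\mathbb C\to\mathbb C$ of finite range with $|\pi_l(z)|\le|z|$ and $\pi_l(z)\to z$. Let $m_l$ be the image of $m$ under $\pi_l$. By dominated convergence, the normalizing constants of both ensembles for $m_l$ tend to those for $m$, which are positive, and the joint laws of the points converge weakly. In particular, $m_l$ has at least $N$ atoms for large $l$.

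Record the coupling for $m_l$ as a random vector in $\mathbb C^N$ that lists the points of the smaller set first, in uniformly random order. These vectors are tight. In any subsequential limit, the first $n$ coordinates form $\Gamma_{n,2q}$ and all $N$ coordinates form $\Gamma_{N,2}$. $\blacksquare$

## 4. Orthogonal Projections

For $\mathcal D\subseteq2^E$, let $P_{\mathcal D}$ be the orthogonal projection of $\mathrm{Ext}(E)$ onto the span of $\{\theta_A:A\in\mathcal D\}$. Put $\|\psi\|_{\mathcal D}:=\|P_{\mathcal D}\psi\|$, so that $\|\xi_H\|_{\mathcal D}^2=\mathbf P^H(\mathcal D)$. When $\mathcal D$ is decreasing, (2.1) remains true for this seminorm.

**Theorem 4.1.** *If $\mathcal D$ is decreasing, $\xi$ is simple, and $\eta$ is any multivector, then*
$$\|\xi\wedge\eta\|_{\mathcal D}\le\|\xi\|_{\mathcal D}\,\|\eta\|_{\mathcal D}.$$
*Consequently, for mutually orthogonal subspaces $H_1,\dots,H_k$,*
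$$\mathbf P^{H_1\oplus\dots\oplus H_k}(\mathcal D)\le\prod_{i=1}^k\mathbf P^{H_i}(\mathcal D). \tag{4.1}$$

*Proof.* We may assume that $\|\xi\|=1$. Put $\psi:=\xi\wedge P_{\mathcal D}\eta$. The coefficient of $\theta_S$ in $\xi\wedge\eta$ involves the coefficient of $\theta_A$ in $\eta$ only for $A\subseteq S$. If $S\in\mathcal D$, then all such $A$ belong to $\mathcal D$. Hence $P_{\mathcal D}(\xi\wedge\eta)=P_{\mathcal D}\psi$.

If $\psi=0$, we are done. Otherwise, Theorem 3.2 and (2.1) give
$$\|\xi\wedge\eta\|_{\mathcal D}^2=\mathbf P^\psi(\mathcal D)\,\|\psi\|^2\le\mathbf P^\xi(\mathcal D)\,\|P_{\mathcal D}\eta\|^2=\|\xi\|_{\mathcal D}^2\,\|\eta\|_{\mathcal D}^2 .$$
To obtain (4.1), apply this repeatedly to $\xi_{H_1}\wedge\dots\wedge\xi_{H_k}$. $\blacksquare$

The multivector $P_{\mathcal D}\eta$ is usually not simple, even when $\eta$ is. This is why Theorem 3.2 is needed in place of (1.1).

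## 5. Positive Contractions

As in Lyons (2014), we pass from projections to contractions by Naimark's dilation.

**Lemma 5.1.** *Let $Q_1,\dots,Q_k\ge0$ act on $\ell^2(E)$, with $\sum_iQ_i\le I$. There are a finite set $E'\supseteq E$ and mutually orthogonal subspaces $H_i\subseteq\ell^2(E')$ such that $P_{H_i}{\restriction}E=Q_i$ and $\dim H_i=\operatorname{rank}Q_i$.*

*Proof.* Put $Q_{k+1}:=I-\sum_{i\le k}Q_i$. Let $H_i$ be a copy of the range of $Q_i$, and let $K$ be the external orthogonal sum of $H_1,\dots,H_{k+1}$. The map $Vu:=(Q_i^{1/2}u)_{i\le k+1}$ is an isometry from $\ell^2(E)$ into $K$. Identify $e$ with $Ve$, and extend these vectors to an orthonormal basis $E'$ of $K$. Then $(P_{H_i}Ve,Ve')=(Q_ie,e')$ for $e,e'\in E$. $\blacksquare$

*Proof of Theorem 1.3.* We first prove that
$$\mathbf P^Q(\mathcal D)\le\prod_{i=1}^k\mathbf P^{Q_i}(\mathcal D) \tag{5.1}$$
for every decreasing Borel event $\mathcal D$.

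Let $E$ be finite. Apply Lemma 5.1 to $Q_1,\dots,Q_k$ together with $Q_0:=Q-\sum_{i\ge1}Q_i$. The set $\mathfrak S\cap E$ has law $\mathbf P^{Q_i}$ under $\mathbf P^{H_i}$, and law $\mathbf P^Q$ under $\mathbf P^{H_0\oplus\dots\oplus H_k}$. Now use (4.1) for the decreasing event $\{S\subseteq E':S\cap E\in\mathcal D\}$, and bound the factor with $i=0$ by $1$.

Let $E$ be countable. Restricting the kernels to finite sets gives (5.1) when $\mathcal D$ depends on finitely many coordinates. If $\mathcal D$ is closed in the product topology, choose finite sets $E_n\uparrow E$. The decreasing events $\{S:S\cap E_n\in\mathcal D\}$ shrink to $\mathcal D$, so (5.1) holds for $\mathcal D$.

For a Borel decreasing event $\mathcal D$, let $\mathcal K\subseteq\mathcal D$ be compact. The event $\mathcal K^\downarrow:=\{S\cap T:S\in\mathcal K,\ T\subseteq E\}$ is compact and decreasing, and $\mathcal K\subseteq\mathcal K^\downarrow\subseteq\mathcal D$. Thus
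$$\mathbf P^Q(\mathcal K)\le\prod_i\mathbf P^{Q_i}(\mathcal K^\downarrow)\le\prod_i\mathbf P^{Q_i}(\mathcal D).$$
Inner regularity gives (5.1).

Finally, (5.1) applied to the event $\bigcap_i\{f_i>s_i\}$ yields
$$\mathbf P^Q[f_1>s_1,\dots,f_k>s_k]\le\prod_i\mathbf P^{Q_i}[f_i>s_i].$$
Integration over $s_1,\dots,s_k>0$ proves (1.2). $\blacksquare$

Since the complement of a sample of $\mathbf P^Q$ has law $\mathbf P^{I-Q}$, inequality (1.2) also holds for nonnegative *increasing* functions when $\sum_i(I-Q_i)\le I-Q$.

**Remark 5.2.** No weaker hypothesis that is invariant under scaling and unitary conjugation suffices. Indeed, suppose that (1.2) holds for the kernels $tUQU^*$ and $tUQ_iU^*$, for every unitary $U$ and every $t\in(0,1]$. The event $\{e\notin\mathfrak S\}$ then gives
$$1-t(Qu,u)\le\prod_i\big(1-t(Q_iu,u)\big)$$
for all unit vectors $u$. Letting $t\downarrow0$ shows that $\sum_iQ_i\le Q$.

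**Remark 5.3.** Two stronger statements are false.

First, $\mathbf P^{Q_1+Q_2}$ need not dominate the union of independent samples of $\mathbf P^{Q_1}$ and $\mathbf P^{Q_2}$. If $Q_1=Q_2$ is the $2\times2$ matrix with all entries $1/4$, then the union can have two points, whereas $\mathbf P^{Q_1+Q_2}$ gives exactly one.

Second, one cannot add a common kernel $Q_0$ and assert that
$$\mathbf P^{Q_0+Q_1+Q_2}(\mathcal D)\,\mathbf P^{Q_0}(\mathcal D)\le\mathbf P^{Q_0+Q_1}(\mathcal D)\,\mathbf P^{Q_0+Q_2}(\mathcal D).$$
Take $E=\{0,1,2\}$, let $Q_i$ be half the projection onto coordinate $i$, and let $\mathcal D$ be the event that $0\notin\mathfrak S$ or $\mathfrak S=\{0\}$. The left side is $5/8$ and the right side is $9/16$.

Theorem 1.3 also has a form in terms of relative entropy, denoted $\mathrm{KL}$. The case $\nu=\mathbf P^Q$ below is exactly (1.1).

**Corollary 5.4.** *Let $E$ be finite, and let $Q,Q_i$ be as in Theorem 1.3. For every probability measure $\nu\ll\mathbf P^Q$, there are probability measures $\nu_i\preccurlyeq\nu$ with*
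$$\sum_i\mathrm{KL}(\nu_i\,\|\,\mathbf P^{Q_i})\le\mathrm{KL}(\nu\,\|\,\mathbf P^Q).$$

*Proof.* Let $\rho$ range over the compact convex set of probability measures with $\rho\ll\mathbf P^{Q_i}$, and let $g$ range over the convex cone of real decreasing functions. The quantity $\mathrm{KL}(\rho\,\|\,\mathbf P^{Q_i})+\int g\,d\nu-\int g\,d\rho$ is continuous, convex in $\rho$, and affine in $g$. The minimax theorem and the Gibbs variational formula give
$$\min_{\rho\preccurlyeq\nu}\mathrm{KL}(\rho\,\|\,\mathbf P^{Q_i})=\sup_g\Big(\int g\,d\nu-\log\mathbf E^{Q_i}[e^g]\Big).$$
For any decreasing $g_1,\dots,g_k$ with sum $g$, (1.2) gives
$$\sum_i\Big(\int g_i\,d\nu-\log\mathbf E^{Q_i}[e^{g_i}]\Big)\le\int g\,d\nu-\log\mathbf E^Q[e^g]\le\mathrm{KL}(\nu\,\|\,\mathbf P^Q).\qquad\blacksquare$$

## 6. Fractional Decompositions

Suppose that $H,H_1,\dots,H_k$ are subspaces of $\ell^2(E)$ and that
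$$\sum_ic_iP_{H_i}=P_H,\qquad c_i>0. \tag{6.1}$$
This forces $H_i\subseteq H$. Write $r:=\dim H$. The natural extension of (4.1) is
$$\mathbf P^H(\mathcal D)\le\prod_i\mathbf P^{H_i}(\mathcal D)^{c_i}. \tag{6.2}$$
If $H$ is spanned by disjointly supported vectors and each $H_i$ is spanned by some of them, then (6.2) follows from Finner's (1992) inequality for product measures.

**Theorem 6.1.** *Assume (6.1), and let $\mathcal D$ be decreasing.*

1. *If $r\ge2$ and every $H_i$ has dimension $r-1$, then (6.2) holds.*
2. *If $\mathcal D$ is the family of independent sets of a graph with vertex set $E$, then (6.2) holds.*
3. *In all cases, (6.2) holds with the extra factor $\exp(r)$ on the right.*

We use a determinant inequality that is familiar from work on the Brascamp–Lieb inequality (Ball, 1989; Barthe, 1998). If $G\ge0$ acts on $H$ and $G_i$ is its compression to $H_i$, then
$$\det G\le\prod_i(\det G_i)^{c_i}. \tag{6.3}$$
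For $G>0$, Jensen's inequality in an eigenbasis of $G_i$ gives $\log\det G_i\ge\operatorname{tr}(P_{H_i}\log G)$. Summing with weights $c_i$ proves (6.3), and the singular case follows by continuity.

For $t\in[0,\infty)^E$, write $t^A:=\prod_{e\in A}t_e$. Take $G$ to be the compression of $\operatorname{diag}(t)$ to $H$. By the Cauchy–Binet formula, (6.3) becomes
$$\mathbf E^H[t^{\mathfrak S}]\le\prod_i\mathbf E^{H_i}[t^{\mathfrak S}]^{c_i}. \tag{6.4}$$

The first part of the theorem rests on the next lemma. Its proof bounds the contribution of each point in two ways, as in Keevash's (2008) proof of Lovász's form of the Kruskal–Katona theorem.

**Lemma 6.2.** *Let $v_e$, $e\in E$, be vectors in a Hilbert space $W$ of dimension $r\ge2$, and put $v_A:=\bigwedge_{e\in A}v_e$. For decreasing $\mathcal D$, define a number $Z$ and an operator $G$ on $\bigwedge^{r-1}W$ by*
$$Z:=\sum_{S\in\mathcal D,\ |S|=r}\|v_S\|^2,\qquad G\omega:=\sum_{T\in\mathcal D,\ |T|=r-1}(\omega,v_T)\,v_T .$$
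*Then $Z^{r-1}\le\det G$.*

*Proof.* We use induction on $r$. For $r=2$, the Cauchy–Binet formula expresses $\det G$ as the sum of $\|v_S\|^2$ over the pairs $S$ whose two singletons lie in $\mathcal D$. This includes every pair in $\mathcal D$.

Let $r\ge3$ and assume that $Z>0$. Some $S\in\mathcal D$ then indexes a basis of $W$, and its subsets of size $r-1$ show that $G>0$.

We first normalize $G$. Replacing every $v_e$ by $Lv_e$, with $L$ invertible, multiplies both $Z^{r-1}$ and $\det G$ by $|\det L|^{2(r-1)}$. By duality in $W$, the operator $G$ has an eigenbasis of the form $\bigwedge_{j\ne i}u_j$, $1\le i\le r$, where $(u_j)$ is an orthonormal basis of $W$. Let $g_i$ be the corresponding eigenvalues. The equations $\prod_{j\ne i}l_j^2=1/g_i$ have a positive solution, and the choice $Lu_j:=l_ju_j$ turns $G$ into the identity. So we may assume that $G=I$, and we must show that $Z\le1$.

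Fix $x\in E$ with $v_x\ne0$. Let $v^x_e$ be the projection of $v_e$ onto $W_x:=v_x^\perp$, and let
$$\mathcal D_x:=\{T\subseteq E\setminus\{x\}:T\cup\{x\}\in\mathcal D\}.$$
Form $Z_x$ and $G_x$ from these data in dimension $r-1$.

If $\omega$ is a unit element of $\bigwedge^{r-1}W_x$, then $\|v^x_T\|=|(\omega,v_T)|$ whenever $|T|=r-1$. Since $\mathcal D_x\subseteq\mathcal D$, we get $Z_x\le(G\omega,\omega)=1$. The induction hypothesis and the inequality of arithmetic and geometric means now give
$$Z_x^{r-1}\le Z_x^{r-2}\le\det G_x\le\Big(\frac{\operatorname{tr}G_x}{r-1}\Big)^{r-1}.$$
Finally, $\|v_x\wedge v_T\|=\|v_x\|\,\|v_T^x\|$ for every $T$. Summing over the $x$ with $v_x\neq0$, we obtain
$$rZ=\sum_x\|v_x\|^2Z_x\le\frac1{r-1}\sum_x\|v_x\|^2\operatorname{tr}G_x=\operatorname{tr}G=r.\qquad\blacksquare$$

*Proof of Theorem 6.1.* (1) Apply Lemma 6.2 with $W=H$ and $v_e=P_He$. Then $Z=\mathbf P^H(\mathcal D)$ and $(G\xi_{H_i},\xi_{H_i})=\mathbf P^{H_i}(\mathcal D)$.

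Taking traces in (6.1) gives $\sum_ic_i=r/(r-1)$, whence $\sum_i(r-1)c_iP_{H\ominus H_i}=P_H$. By duality in $H$, the projections onto the lines spanned by the $\xi_{H_i}$, with weights $(r-1)c_i$, sum to the identity of $\bigwedge^{r-1}H$. Applying (6.3) in that space gives
$$\mathbf P^H(\mathcal D)^{r-1}\le\det G\le\prod_i\mathbf P^{H_i}(\mathcal D)^{(r-1)c_i}.$$

(2) We shift weights in the manner of Motzkin and Straus (1965). Put $Z(t):=\mathbf E^H[t^{\mathfrak S}\mathbf 1_{\mathcal D}]$ and $Z_i(t):=\mathbf E^{H_i}[t^{\mathfrak S}\mathbf 1_{\mathcal D}]$. We prove that
$$Z(t)\le\prod_iZ_i(t)^{c_i}\qquad\text{for all }t\in[0,\infty)^E$$
by induction on the size of the support of $t$. The case $t\equiv1$ is the assertion.

If the support contains no edge of the graph, this is (6.4). Otherwise, let $x,y$ be adjacent points of the support, and fix the other coordinates. No member of $\mathcal D$ contains both $x$ and $y$. Hence $Z$ and the $Z_i$ are affine in $(t_x,t_y)$, with nonnegative coefficients.

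If $Z$ does not depend on one of $t_x,t_y$, set that coordinate to $0$. This does not increase any $Z_i$, so the induction hypothesis applies. If $Z$ depends on both, then its level set through $(t_x,t_y)$ in the nonnegative quadrant is a segment whose endpoints have smaller support. The concave function $\sum_ic_i\log Z_i$ is at least $\log Z$ at both endpoints, and therefore along the whole segment.

(3) Assume that $\mathbf P^H(\mathcal D)>0$, and let $X$ have law $\nu:=\mathbf P^H(\,\cdot\mid\mathcal D)$. Reveal its coordinates in order. Let $p_e$ be the conditional probability that $e\in X$ given the earlier coordinates. Define random weights by $t_e:=1/p_e$ for $e\in X$ and $t_e:=0$ otherwise.

Each $t_e$ has conditional mean at most $1$ given the earlier coordinates, and $t^A=0$ unless $A\subseteq X$. Hence
$$\mathbf E_\nu[t^A]\le\mathbf 1_{\mathcal D}(A)\qquad(A\subseteq E). \tag{6.5}$$
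Apply (6.4) to these weights and keep only the term $\mathfrak S=X$ on the left. Since $\nu(\{X\})=\prod_{e\in X}p_e\prod_{e\notin X}(1-p_e)$, we get
$$\mathbf P^H(\mathcal D)\prod_{e\notin X}(1-p_e)\le\prod_i\Big(\sum_A\mathbf P^{H_i}[\mathfrak S=A]\,t^A\Big)^{c_i}.$$
Take logarithms and then expectations under $\nu$. Jensen's inequality and (6.5) give
$$\log\mathbf P^H(\mathcal D)+\sum_e\mathbf E_\nu\big[(1-p_e)\log(1-p_e)\big]\le\sum_ic_i\log\mathbf P^{H_i}(\mathcal D).$$
Because $(1-p)\log(1-p)\ge-p$ and $\sum_e\mathbf E_\nu[p_e]=\mathbf E_\nu|X|=r$, the sum on the left is at least $-r$. $\blacksquare$

*Proof of Theorem 1.5.* Lemma 5.1 dilates $Q_1,\dots,Q_k$ to mutually orthogonal lines $L_1,\dots,L_k$. Let $H$ be their sum. Then $H_i:=H\ominus L_i$ and $c_i:=1/(k-1)$ satisfy (6.1). Apply the first part of Theorem 6.1 to the event $\{S:S\cap E\in\mathcal D\}$. $\blacksquare$

## 7. Open Questions

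We were unable to remove the factor $\exp(r)$ from Theorem 6.1.

**Question 7.1.** Does (6.1) imply (6.2) for every decreasing event?

A different strengthening of domination was proposed by Lyons (2003, Question 10.1). It asks whether, for orthogonal $H_1$ and $H_2$, samples of $\mathbf P^{H_1}$ and $\mathbf P^{H_2}$ can be coupled so that their union has law $\mathbf P^{H_1\oplus H_2}$. We do not answer this. The next example shows that such a coupling need not exist in the generality of Theorem 3.2.

**Example 7.2.** Let $E=\{x_i,y_i:i\in\mathbb Z_{21}\}$, and let $H$ be spanned by $\sum_ix_i$ and $\sum_iy_i$. Define $c$ on $\mathbb Z_{21}$ by $c(0)=2/\sqrt6$, $c(1)=c(2)=-1/\sqrt6$, and $c=0$ elsewhere. Put
$$\eta:=21^{-1/2}\sum_{i,j}c(j-i)\,x_i\wedge y_j .$$
Since $\sum c=0$ and $\sum c^2=1$, this is a unit element of $\mathrm{Ext}(H^\perp)$. So $\psi:=\xi_H\wedge\eta$ also has norm one.

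Suppose that $A\sim\mathbf P^\eta$ and $B\sim\mathbf P^H$ were coupled with $A\cup B\sim\mathbf P^\psi$. Consider the $168$ sets $\{x_i,y_i,x_j,y_j\}$ with $i-j\notin\{0,\pm1,\pm2\}$. Each has $\mathbf P^\psi$-probability $4c(0)^2/21^3$, for a total of $448/21^3$. When $A\cup B$ is such a set, $A$ must be $\{x_i,y_i\}$ or $\{x_j,y_j\}$, and $B$ is the other. But $B$ has the form $\{x_l,y_l\}$ with probability only $1/21=441/21^3$, a contradiction.
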